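# Superfluidity of a *p*-H₂ Film on a Patterned Substrate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A film of *para*-hydrogen on a static, periodically patterned substrate is studied analytically, with the molecular mass and the Silvera-Goldman interaction left unchanged. The pattern is a square lattice of single-molecule traps joined by grooves of length $\ell$, each holding a weakly pinned chain of molecules. Solitons of the chains carry molecules between traps with an amplitude $t$ that can be kept proportional to $\ell^{-2}$, whereas the attraction between traps falls as $\ell^{-6}$. In a controlled limit the film reduces to the spin-1/2 XY model, whose leading correction is also computed. With half of the traps occupied, the equilibrium film is superfluid below $T_c\simeq0.69\,t$. The substrate is idealized, and illustrative values of $T_c$ are below 1 mK.

## I. Introduction

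Molecules of *para*-hydrogen (*p*-H₂) are light bosons, and their fluid has long been a candidate superfluid [1]. Small clusters do show a superfluid response in simulations [2]. In extended systems, however, the intermolecular attraction produces a crystal before quantum exchanges become important.

Boninsegni [3] examined whether a weak substrate could prevent this. He found that a monolayer on lithium is solid up to about 6.5 K, with no sign of superfluidity (SF), and that the weaker alkali substrates do not appear to be wetted. He concluded that the substrate plays a marginal role, and left open whether a nanostructure could renormalize the interaction enough to stabilize a new phase.

Later simulations found no SF on disordered substrates [4], on glass [5], or in one dimension [6]. SF has been predicted for *p*-H₂ in lattices of alkali atoms [7], in nanotubes [8], and in the second layer on graphite [9]. Each prediction was contradicted by subsequent calculations [10–12], the last of which reached 8 mK. To our knowledge, no extended system of *p*-H₂ has an uncontested superfluid phase.

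The difficulty is seen most simply in a dilute lattice of traps, each holding at most one molecule. Such a lattice gas separates into full and empty regions if the attraction between neighbors exceeds twice the hopping amplitude. Increasing the spacing $L$ reduces the attraction as $L^{-6}$, but reduces tunneling exponentially. Joining the traps by empty channels does not cure this. A chain of *p*-H₂ is bound by 4.8 K per molecule [13], so a channel stays empty only if it is a barrier at least that high.

Here we let the channels fill, and use the chains themselves to transmit molecules. We obtain three results.

1. In a weakly corrugated, commensurately filled groove, extra molecules form solitons that bind neither to one another nor to suitably placed ends.

2. Traps joined by such grooves realize hard-core lattice bosons with hopping amplitude $t=\zeta\hbar^2/(2m_s\ell^2)$. Here $m_s$ is the soliton mass and $\zeta$ is a small number set by the barriers around the traps. The van der Waals attraction becomes negligible relative to $t$ as $\ell\to\infty$, and no density-density interaction is generated at order $\zeta t$.

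3. With half of the traps occupied, the film is a thermodynamically stable superfluid. It has off-diagonal long-range order at $T=0$, and a Berezinskii-Kosterlitz-Thouless (BKT) transition at $T_c=0.69\,t\,[1-2\zeta/3+\dots]$.

Several ingredients have precedents. SF carried by defects of a solid goes back to Andreev and Lifshitz [14], and SF of a network of channels to Shevchenko [15], although our channels are individually insulating. Solitons of pinned one-dimensional (1d) quantum fluids are well understood [16]. Exchange mediated by modes near a band edge is familiar in quantum optics [17]. The contribution of this work is to combine these ingredients so that the self-binding of hydrogen is overcome by a small parameter.

Section II defines the substrate, and Sec. III states the known results on which the derivation rests. Section IV contains the derivation, and Sec. V discusses its limitations.

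## II. Model

The Hamiltonian is that of Ref. [3], with a different one-body potential:

$$
\hat H=-\lambda\sum_i\nabla_i^2+\sum_{i<j}V(r_{ij})+\sum_iU(\mathbf r_i).\tag{1}
$$

We set $k_B=1$, so that $\lambda=\hbar^2/2m=12.03$ K Å². The Silvera-Goldman potential $V$ [18] has the tail $-C_6/r^6$, with $C_6=8.4\times10^4$ K Å⁶.

The potential $U$ has the symmetry of a planar square lattice of spacing $L$, and consists of two kinds of wells.

* A **trap** sits at every lattice site. It is narrower than the repulsive core of $V$, and therefore holds at most one molecule.
* A straight **groove** lies along every bond, ending a distance $D$ from each trap. It is narrow enough to hold a single file of molecules. Along it, $U$ has a weak modulation of amplitude $u$ and period $a$, with $q$ minima, symmetric about the midpoint.

We take $a$ somewhat smaller than the equilibrium spacing of 1d *p*-H₂, which is 4.6 Å [6]. A chain with one molecule per period is then under positive pressure and fills its groove.

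Outside the wells, $U\ge0$. Because $V$ is stable and has an integrable tail, molecules placed there can gain at most a finite energy $E_B$ each, of a few hundred kelvin, from one another and from the filled wells. We make the wells deep enough that the chemical potential lies below $-E_B$. This excludes further adsorption, and makes the film stable against the formation of bulk solid.

The coverage is $\theta=(2q+\nu)/L^2$, where $\nu$ is the number of molecules per cell in excess of the commensurate chains. We are mainly interested in $\nu=1/2$.

## III. Methodology

We eliminate degrees of freedom in order of decreasing energy. The derivation uses three established inputs.

**1. The uncorrugated chain.** At and above its equilibrium density, a single file of *p*-H₂ is a Luttinger liquid with positive compressibility [6,19]. In the convention where impenetrable point bosons have $K=1$, its Luttinger parameter is $K\approx0.29$ at equilibrium and decreases under compression. (Ref. [6] quotes the inverse, 3.5.) We need only $K<1$. Galilean invariance fixes the sound velocity $v$ through $\hbar v=2\pi\lambda/(Ka)$ [20].

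**2. The sine-Gordon model.** This is defined by

$$
H_{\rm SG}=\int dx\,\Big\{\frac{\hbar v}{2\pi}\big[K(\partial_x\vartheta)^2+K^{-1}(\partial_x\phi)^2\big]-g\cos2\phi\Big\},\tag{2}
$$

where $\vartheta$ is the phase of the Bose field and $-\partial_x\phi/\pi$ is the excess density. For $K<1$, the following exact results are known.

* The particles are a soliton and an antisoliton, of charge $\pm1$ and energy $\sqrt{\Delta^2+(\hbar vk)^2}$, and neutral breathers. The gap scales as $\Delta\propto g^{1/(2-K)}$, and the lightest breather has rest energy $\Delta_1=2\Delta\sin[\pi K/(4-2K)]$ [21].
* There are no multiply charged bound states. The scattering amplitude of two solitons tends to $-1$ at zero relative momentum, so slow solitons are impenetrable [21].
* A boundary at which $\phi=\phi_b$ has no bound state for $|\phi_b|<\pi K/4$. The first bound-state pole reaches threshold only at equality. This is Eq. (22) of Mattsson and Dorey [22], whose parameter $\xi$ equals $2\phi_b/K$.
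* The Bose field creates a single soliton with nonzero amplitude [23].

**3. Hard-core bosons on the square lattice.** With nearest-neighbor hopping $t$, these are equivalent to the spin-1/2 XY model with $J=2t$. At half filling, long-range order in the ground state is a theorem [24]. Monte Carlo calculations give the order parameter $|\langle b\rangle|=0.437$, the stiffness $0.270\,J$ and the compressibility $0.21/J$ [25]. The BKT temperature is $0.343\,J$ [26].

We also use the standard stability of this phase under weak, short-ranged, number-conserving perturbations. Its long-wavelength action is Gaussian, with positive stiffness and compressibility. Such perturbations shift these two coefficients slightly and add only irrelevant terms.

The parameters are chosen in a definite order. We first fix $u$ small enough that $\Delta\ll\hbar v/a$. We then fix a small value of the coupling $\zeta$, defined in Eq. (9). Finally we take the grooves long. The thermodynamic limit is that of infinitely many cells, with all these parameters fixed.

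The superfluid coverage $\theta_s$ is defined by the free energy per unit area, $\lambda\theta_s(\nabla\vartheta)^2$, of a slow phase twist.

## IV. Results

### A. A single groove

The density of a chain of mean spacing $a$ contains a harmonic proportional to $\cos(2\pi x/a-2\phi)$ [20]. The corrugation couples to this harmonic and gives Eq. (2), with $g\propto u$. Since the chain is compressed, each closed end fixes $\phi$. Displacing an end by $\delta x$ changes $\phi_b$ by $\pi\,\delta x/a$, so we can place the ends to make $\phi_b=0$.

The commensurate ground state contains $q$ molecules, and each soliton adds one. Define

$$
w=\frac{\hbar v}{\Delta_1},\qquad \Lambda=\frac{\hbar^2}{2m_s}=\frac{(\hbar v)^2}{2\Delta}.\tag{3}
$$

The length $w$ is the size of a soliton, and $\Lambda k^2$ is its kinetic energy at small $k$.

At the scale $\Delta$, the corrections to Eq. (2) all vanish as $u\to0$:

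* Cubic gradient terms and the leading boundary corrections have relative size $\Delta a/\hbar v$.
* The harmonic $\cos4\phi$ arises at order $u^2$ and has scaling dimension $4K$. Its relative size is therefore proportional to $u^2\Delta^{4K-2}\propto\Delta^{2+2K}$.
* The van der Waals tail has relative size $C_6\Delta^5/(\hbar v)^6$.

The unperturbed solitons have no bound state or threshold resonance, either with each other or with an end. Binding thus requires a perturbation of finite strength. For example, an attraction $-W(x)$ binds two impenetrable solitons only if $\int xW\,dx>2\Lambda$, by Bargmann's bound. The tail contributes about $C_6/4w^4$ to the left side. This tends to zero with $u$, while $\Lambda$ diverges.

Nor can a dense collection of solitons be bound. At soliton densities of order $1/w$, the sine-Gordon energy per soliton exceeds $\Delta$ by a finite fraction of $\Delta$, which the corrections cannot offset. At much higher densities the corrugation is negligible, and the positive compressibility of the chain ensures stability.

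Let $\mu_c$ be the energy needed to add one molecule to an infinite commensurate chain. From now on we subtract $\mu_c$ times the number of molecules from all energies.

The wave function of a slow soliton extrapolates to zero near each end of a groove. Let $\ell$ be the distance between these two nodes, so that $\ell=qa+O(w)$. For $\ell\gg w$, the lowest energy of $p$ dilute solitons is that of impenetrable particles in a box:

$$
E_p=\frac{\pi^2\Lambda}{\ell^2}\,(1^2+\dots+p^2)\,[1+O(pw/\ell)].\tag{4}
$$

Antisolitons cost about $2\Delta$ and breathers at least $\Delta_1$. An isolated groove therefore stays in its commensurate state, with a gap $\pi^2\Lambda/\ell^2$.

This is where a filled groove differs from an empty channel. The chemical potential can be brought up to the single-particle threshold without causing further condensation.

### B. Coupling of the traps to the grooves

Let $b_i$ remove the molecule from trap $i$, with $b_i^2=0$ and $n_i=b_i^\dagger b_i$. Tunneling into an adjacent groove is described by

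$$
H_T=-\int dx\,\tau(x)\,[\psi^\dagger(x)\,b_i+{\rm h.c.}],\tag{5}
$$

where $\psi$ is the molecular field in the groove, and $\tau\ge0$ is concentrated near its end.

Consider a one-soliton state $|f\rangle$ with a slowly varying envelope $f(x)$, whose node is at $x=0$. Near the end, this state equals $f'(0)$ times a fixed zero-energy scattering state. Hence $\langle f|\psi^\dagger(x)|0\rangle=f'(0)F(x)$, with $F$ independent of $\ell$.

The function $F$ does not vanish identically, because $\psi^\dagger$ creates single solitons. It is positive, because it is an overlap of two nodeless Bose wave functions, each at the bottom of the spectrum for its particle number. The matrix element of $H_T$ is therefore $-\gamma f'(0)$, with

$$
\gamma=\int dx\,\tau(x)F(x)>0 .
$$

The amplitude $\gamma$ depends continuously on $D$ and decays exponentially with it. Every sufficiently small value can thus be attained, and we will not need to calculate it.

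Let $\chi_\alpha$ be the field of impenetrable solitons in groove $\alpha$. We represent its derivative at an end by $\chi_\alpha(x_0)/x_0$, with a cutoff $x_0\sim w$. The kinetic energy in $0<x<x_0$ and the coupling to the trap then combine into a square:

$$
\begin{aligned}
&\Lambda\int_0^{x_0}|\partial_x\chi_\alpha|^2dx-\frac{\gamma}{x_0}\big[b_i^\dagger\chi_\alpha(x_0)+{\rm h.c.}\big]\\
&\qquad=\Lambda\int_0^{x_0}\Big|\partial_x\chi_\alpha-\frac{\gamma\,b_i}{\Lambda x_0}\Big|^2dx-\frac{\gamma^2}{\Lambda x_0}\,n_i ,
\end{aligned}\tag{6}
$$

where $|A|^2=A^\dagger A$. The last term shifts the trap level. We choose the depth of the traps so that this level, including all local shifts, equals $\mu_c$. A detuning much smaller than $\Lambda/\ell^2$ would not affect the leading result.

For $x_0/\ell\to0$, the square in Eq. (6) acts as a boundary condition. The low-energy Hamiltonian is then

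$$
H_1=\Lambda\sum_\alpha\int_0^\ell dx\;\partial_x\chi_\alpha^\dagger\,\partial_x\chi_\alpha .\tag{7}
$$

It acts on states that satisfy, for every groove $\alpha=(ij)$,

$$
\chi_\alpha(0)|\Phi\rangle=\frac{\gamma}{\Lambda}\,b_i|\Phi\rangle,\qquad
\chi_\alpha(\ell)|\Phi\rangle=\frac{\gamma}{\Lambda}\,b_j|\Phi\rangle .\tag{8}
$$

Rescaling $x=\ell y$ shows that this problem has one energy scale, $\Lambda/\ell^2$, and one dimensionless parameter, $\zeta$. We define

$$
\zeta=\frac{\gamma^2\ell}{\Lambda^2},\qquad t=\frac{\gamma^2}{\Lambda\ell}=\zeta\,\frac{\Lambda}{\ell^2}.\tag{9}
$$

Holding $\zeta$ fixed as $\ell\to\infty$ requires $\gamma\propto\ell^{-1/2}$, and hence $D\propto\ln\ell$. It follows that $\ell/L\to1$. The van der Waals forces across a junction also vanish in this limit, so they cannot create a bound state at the end of a groove.

### C. Effective lattice Hamiltonian

For $\zeta\ll1$, the scale $t$ lies far below the gap in Eq. (4), and solitons occur only virtually. We attach to each state $|\Psi\rangle$ of the traps the zero-energy soliton amplitudes that obey Eq. (8).

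The amplitude for one soliton at $x=\ell y$ in groove $(ij)$ is $C_\alpha(x)|\Psi\rangle$, with

$$
C_\alpha(x)=\frac{\gamma}{\Lambda}\,\big[(1-y)\,b_i+y\,b_j\big].\tag{10}
$$

For two solitons in that groove, at $y<y'$, it is

$$
\Big(\frac{\gamma}{\Lambda}\Big)^2(y'-y)\,b_ib_j|\Psi\rangle .\tag{11}
$$

This function is harmonic and vanishes at contact. It satisfies Eq. (8) because $b_i^2=b_j^2=0$. For the same reason, the amplitude for three solitons in one groove is zero. The operators belonging to different grooves multiply.

An exact eigenstate differs from this form because its soliton amplitudes obey an equation with a local source, of order $tC_\alpha$. Dividing by the gap gives a relative error $O(\zeta)$ in amplitudes that are themselves $O(\zeta^{1/2})$. By the variational principle, the error in the energy per cell is $O(\zeta^3\Lambda/\ell^2)=O(\zeta^2t)$. Equations (10) and (11) therefore determine the effective Hamiltonian through order $\zeta t$.

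The one-soliton amplitudes contribute $S=\sum_\alpha S_\alpha$ to the norm and $h=\sum_\alpha h_\alpha$ to the energy, where

$$
S_\alpha=\int_0^\ell|C_\alpha|^2dx=\frac{\zeta}{6}\big(2n_i+2n_j+b_i^\dagger b_j+b_j^\dagger b_i\big),\tag{12}
$$

$$
h_\alpha=\Lambda\int_0^\ell|\partial_xC_\alpha|^2dx=t\,(b_i-b_j)^\dagger(b_i-b_j).\tag{13}
$$

Two solitons in different grooves contribute the energy $\sum_{\alpha\ne\beta}:\!h_\alpha S_\beta\!:$, where the colons place creation operators on the left. Two solitons in the same groove contribute, by Eq. (11),

$$
\Lambda\Big(\frac{\gamma}{\Lambda}\Big)^4\,\frac{2}{\ell^2}\,\frac{\ell^2}{2}\;n_in_j=\zeta t\,n_in_j .
$$

To remove the restriction $\alpha\neq\beta$, we use

$$
:\!h_\alpha S_\alpha\!:\;=\zeta t\,n_in_j\int_0^1(2y-1)^2dy=\tfrac13\,\zeta t\,n_in_j .
$$

Normalizing the states with $(1+S)^{-1/2}$ then gives

$$
H_{\rm eff}=h\,+:\!hS\!:-\,\tfrac12(hS+Sh)+\tfrac23\,\zeta t\sum_{\langle ij\rangle}n_in_j+O(\zeta^2t).\tag{14}
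$$

Terms belonging to disjoint grooves cancel, so the correction is local.

Let $B_j$ be the sum of $b_i$ over the four neighbors of $j$. The identity $b_jb_k^\dagger=b_k^\dagger b_j+\delta_{jk}(1-2n_j)$ yields

$$
hS\,-:\!hS\!:\;=\frac{\zeta t}{6}\sum_j(4b_j-B_j)^\dagger(1-2n_j)(8b_j+B_j).\tag{15}
$$

Since $n_jb_j=0$, the Hermitian part of the summand is

$$
32\,n_j-2\,(b_j^\dagger B_j+B_j^\dagger b_j)-(1-2n_j)B_j^\dagger B_j .
$$

The diagonal part of the last term contributes $-\tfrac23\zeta t\sum_{\langle ij\rangle}n_in_j$ to Eq. (14), and cancels the interaction already there. Dropping a multiple of the conserved number $\sum_in_i$, we obtain

$$
H_{\rm eff}=-\tilde t\sum_{\langle ij\rangle}\big(b_i^\dagger b_j+{\rm h.c.}\big)
+\frac{\zeta t}{6}\sum_j(1-2n_j)\sum_{i\ne k}b_i^\dagger b_k+O(\zeta^2t),\tag{16}
$$

where $\tilde t=t\,(1-2\zeta/3)$, and $i,k$ run over the neighbors of $j$.

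Equation (16) can be checked in two ways. For a single excess molecule, Eqs. (7) and (8) are exactly solvable. With $E=\Lambda k^2$ and lattice momentum $\mathbf P$, one finds

$$
E=t\,\frac{k\ell}{\sin k\ell}\,(4\cos k\ell-\Gamma),\qquad \Gamma=2\cos P_xL+2\cos P_yL .
$$

Expanding gives $E=t(4-\Gamma)(1-4\zeta/3-\zeta\Gamma/6)+O(\zeta^2t)$, which is the dispersion of Eq. (16) up to the dropped constant. Also, on a line of traps the impenetrable particles must be equivalent to free fermions. This accounts for the absence of an $n_in_j$ term, and for the Jordan-Wigner factor $1-2n_j$.

### D. Neglected terms

It remains to compare $t$ with the terms of Eq. (1) omitted from Eqs. (7) and (8). The static attraction of the filled grooves is the same in every cell, and is already included in the trap level and in $\ell$. The remaining terms are as follows.

1. *Attraction between different traps.* Its sum over the lattice is $4.66\,C_6/L^6$ per site. Relative to $t$, this is
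$$
\frac{4.66\,C_6}{\zeta\Lambda\ell^4}.\tag{17}
$$

2. *Finite soliton size.* The soliton-soliton scattering length, the momentum dependence of $\gamma$, and the nonparabolic dispersion all enter at wave vectors of order $1/\ell$. They change $H_{\rm eff}$ by at most $O(tw/\ell)$.

3. *Other processes at a junction.* An occupied trap attracts a soliton emitted by its neighbor, and a soliton can tunnel directly from one groove to another. As there is no threshold resonance, these processes add to Eq. (8) terms proportional to $\partial_x\chi$, with coefficients no larger than $O(w)$. By Eq. (10), $\partial_x\chi$ is of order $\gamma/\Lambda\ell$, so the effect is again $O(tw/\ell)$.

4. *Virtual antisolitons and breathers.* Their energies do not decrease with $\ell$. They renormalize $\gamma$ and the trap level, but their propagation from one end of a groove to the other is exponentially small in $\ell/w$.

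All four vanish relative to $t$ as $\ell\to\infty$ at fixed $u$ and $\zeta$. Equation (16) is therefore the low-energy Hamiltonian of the film in that limit.

### E. Superfluid transition

For small $\zeta$ and large $\ell$, the film at $\nu=1/2$ is the XY model with $J=2\tilde t$, plus arbitrarily weak short-ranged perturbations. By input 3 of Sec. III, it is a compressible superfluid.

The three-site term in Eq. (16) changes sign under the particle-hole transformation $b_i\leftrightarrow b_i^\dagger$. That transformation preserves both the hopping term and half filling. The three-site term therefore affects the transition temperature only at second order, and

$$
\boxed{\;T_c=0.69\,\zeta\,\frac{(\hbar v)^2}{2\Delta\,\ell^2}\Big[1-\frac{2\zeta}{3}+O(\zeta^2)+O\Big(\frac w\ell\Big)+O\Big(\frac{C_6}{\zeta\Lambda\ell^4}\Big)\Big].\;}\tag{18}
$$

This is SF of the molecules themselves. A twist of the molecular phase can be gauged away inside each groove, after which it appears as a Peierls phase in Eq. (16). The stiffness of the film is thus that of the lattice model, $2\lambda\theta_s=0.270\,J$ at $T=0$. To leading order, the superfluid fraction is

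$$
\frac{\theta_s}{\theta}=0.135\,\frac{\zeta}{q}\,\frac{m}{m_s}.\tag{19}
$$

In addition, $b_i$ removes a physical molecule from the orbital of trap $i$. The one-body density matrix between distant traps therefore tends to $0.437^2\approx0.19$ in the ground state, to leading order. Each hop advances an entire chain by one period, so the molecules in the grooves take part in the long exchange cycles.

To indicate the scales, take $a=4.5$ Å, $K\approx0.25$ and $\Delta=10$ K. Then $\hbar v\approx67$ K Å, $\Lambda\approx230$ K Å², $m_s\approx m/19$ and $w\approx15$ Å. For $\ell=200$ Å, the ratio (17) is about $10^{-6}/\zeta$, so the expansion applies throughout $10^{-6}\ll\zeta\ll1$. At $\zeta=0.1$ it gives $T_c\approx0.4$ mK and a superfluid fraction of about 0.5%.

Whether $\zeta$ can be as large as 0.1 at this particular length depends on a microscopic tunneling amplitude that we have not computed. The existence of the phase does not depend on this, since the required $\gamma$ tends to zero as $\ell$ grows.

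## V. Conclusions

The result obtained here is a controlled low-energy derivation, not a mathematical theorem about Eq. (1). It relies on the Luttinger description of a single file of *p*-H₂, which is supported by simulations, and on the usual stability of a superfluid phase under weak perturbations. It is insensitive to the details of the pair potential. These enter only through the stability of the compressed chain, the inequality $K<1$, and the rapid decay of the tail.

The main limitation is the substrate. We have specified a potential, and we know of no material that produces it. The trap levels must lie within about $\Lambda/\ell^2$ of the soliton threshold, and our treatment requires them to be uniform to better than $t$. Both are demanding conditions, and the transition temperature is very low. The findings of Ref. [3] for flat alkali surfaces are unaffected.

Within these limits, the question left open in Ref. [3] has a positive answer. A static pattern can turn an extended film of *p*-H₂ into an equilibrium superfluid, without any electronic screening of the pair potential. Most of the molecules form pinned chains, and the remainder move through those chains as light particles that do not bind.

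The construction can be tested without simulating the whole film at $T_c$. Ground-state energies of a single groove with $q$, $q+1$ and $q+2$ molecules would check Eq. (4). The level splitting of two traps joined by one groove would give $t$. Such calculations would also show how far $\ell$ can be reduced, and $T_c$ raised, outside the asymptotic regime.
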